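\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
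\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\subjclass[2020]{Primary 37A55, 37B05; Secondary 46L55, 20F67, 20G15}
\keywords{Intermediate $C^*$-algebras, rigid flows, Powers averaging, linear groups, acylindrically hyperbolic groups}

\begin{document}
\title[Crossed products of rigid flows]{Crossed products of rigid flows and weakly normal subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A flow $(X,\Gamma)$ is \emph{almost reflecting} if the canonical expectation preserves every $C^*$-algebra between $C^*_r(\Gamma)$ and $C(X)\rtimes_r\Gamma$. Amrutam, Glasner and Glasner established this property for uniformly rigid flows of convergence groups and of lattices in $\SL_d(\R)$. We determine all the linear groups, over any field, and all the acylindrically hyperbolic groups for which their conclusion holds. They are the ones whose nontrivial normal subgroups are non-amenable and have trivial centralizer, and for them pointwise rigidity of the flow is enough. For an arbitrary countable group, all zero-dimensional uniformly rigid flows are almost reflecting if and only if all weakly normal subgroups are $C^*$-simple. This fails for some $C^*$-simple groups. Finally, weak rigidity is not enough: every non-abelian free group of finite rank has a weakly rigid subshift which is not almost reflecting.
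\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Throughout, $\Gamma$ is a countable group, and a flow $(X,\Gamma)$ is an action of $\Gamma$ on a compact Hausdorff space. An \emph{intermediate algebra} is a $C^*$-algebra
\[
C^*_r(\Gamma)\subset\cA\subset C(X)\rtimes_r\Gamma .
\]
Following \cite{AGG}, the flow is \emph{reflecting} if each such $\cA$ equals $C(Y)\rtimes_r\Gamma$ for a factor $X\to Y$. It is \emph{almost reflecting} if each such $\cA$ is preserved by the canonical conditional expectation $\E$ onto $C(X)$. The two properties agree when $\Gamma$ has the approximation property (AP) \cite[Proposition~3.4]{Suz17}.

The topological part of the main theorem of Amrutam, Glasner and Glasner \cite{AGG} says that uniformly rigid flows are almost reflecting when $\Gamma$ is a non-elementary convergence group or a lattice in $\SL_d(\R)$, with no nontrivial finite normal subgroup. We ask for which groups this is true, and how much rigidity is needed. The first three notions below go back to Glasner and Maon \cite{GM}.

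\begin{definition}
A flow $(X,\Gamma)$ is
\begin{itemize}
\item \emph{uniformly rigid} if a net in $\Gamma\setminus\{e\}$ converges uniformly to the identity of $X$;
\item \emph{pointwise rigid} if a sequence in $\Gamma\setminus\{e\}$ converges pointwise to the identity;
\item \emph{weakly rigid} if a net in $\Gamma\setminus\{e\}$ converges pointwise to the identity;
\item \emph{affinely rigid} if the flow $(\Prob(X),\Gamma)$ is weakly rigid.
\end{itemize}
\end{definition}

Uniformly rigid flows are affinely rigid, and by dominated convergence so are pointwise rigid flows. Affinely rigid flows are weakly rigid. With our convention a non-faithful flow has all four properties. On the side of the group we need the following variant of the $n$-step s-normality of \cite{BFS}.

\begin{definition}
A subgroup $\Lambda\le\Gamma$ is \emph{weakly normal} if every intersection of finitely many conjugates of $\Lambda$ is nontrivial.
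\end{definition}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be linear over some field, or acylindrically hyperbolic. The following are equivalent.
\begin{enumerate}
\item Every weakly normal subgroup of $\Gamma$ is $C^*$-simple.
\item Every nontrivial normal subgroup of $\Gamma$ is non-amenable and has trivial centralizer.
\item Every uniformly rigid $\Gamma$-flow is almost reflecting.
\item Every affinely rigid $\Gamma$-flow, and in particular every pointwise rigid one, is almost reflecting.
\end{enumerate}
An acylindrically hyperbolic group satisfies these conditions if and only if it has no nontrivial finite normal subgroup.
\end{theorem}

Non-elementary convergence groups are acylindrically hyperbolic \cite{Sun}, and center-free lattices in $\SL_d(\R)$ satisfy (2) by Borel density. So the theorem contains both cases of the result quoted above. It also covers every non-amenable Zariski dense subgroup of an adjoint simple algebraic group, whether or not it is discrete or finitely generated. Statement (4) goes beyond \cite{AGG} already for free groups, by Example~\ref{ex:pointwise}.

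For arbitrary groups, condition (1) is still the exact criterion in dimension zero.

\begin{theorem}\label{thm:general}
For any countable group $\Gamma$ the following are equivalent.
\begin{enumerate}
\item Every weakly normal subgroup of $\Gamma$ is $C^*$-simple.
\item Every uniformly rigid $\Gamma$-flow on a zero-dimensional space is almost reflecting.
\end{enumerate}
If they hold, then a uniformly rigid flow $(X,\Gamma)$ is also almost reflecting whenever the image of $\Gamma$ has locally compact closure in $\Homeo(X)$.
\end{theorem}

\begin{remark}\label{rem:BS}
The group $BS(2,3)=\langle a,b\mid ba^2b^{-1}=a^3\rangle$ is $C^*$-simple \cite{HP}, and its commensurated subgroup $\langle a\rangle$ is weakly normal. Hence the theorem of \cite{AGG} does not extend to all $C^*$-simple groups. As $\langle a\rangle$ has trivial core, the counterexample supplied by Proposition~\ref{prop:necessary} is a faithful flow.
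\end{remark}

Theorem~\ref{thm:main} does not extend to the weakest of the four notions of rigidity.

\begin{theorem}\label{thm:weak}
Every non-abelian free group $\Gamma$ of finite rank has a weakly rigid subshift $X\subset\{0,1\}^\Gamma$ which is not almost reflecting.
\end{theorem}

For the positive results we regard a rigid flow as a non-discrete topology on $\Gamma$, and show that Powers averaging can be performed inside every neighborhood of $e$. In Theorem~\ref{thm:main} the basic averages use finitely many conjugates of one element close to $e$. This is what makes pointwise rigidity accessible, since pointwise convergence survives conjugation but need not survive termwise products. For linear groups we do not fix a boundary in advance. The local field over which we play ping-pong depends on the element, and is found by the product formula.

Without (AP), the word ``almost'' cannot be dropped from Theorem~\ref{thm:main} (Remark~\ref{rem:almost}). We do not know whether it can be dropped for higher rank lattices. We also leave the following open.

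\begin{question}
For an arbitrary countable group, does condition \textup{(1)} imply that all uniformly rigid flows are almost reflecting?
\end{question}

\subsubsection*{Relation to other papers}
The passage from Powers averaging to the reflecting property comes from \cite{A19,AGG}, which build on \cite{Haa}. Proposition~\ref{prop:criterion} adds a Hahn--Banach argument to it. Plump normal subgroups were characterized by Ursu \cite{Ursu}, and the related $C^*$-irreducibility of commensurated subgroups was studied by Li and Scarparo \cite{LS}.

The closest recent result is due to Amrutam, Klisse and Pagliero \cite{AKP}. They prove the almost reflecting property for inner $C^*$-selfless groups, assuming that a family witnessing selflessness converges to the identity in the given action, in the point-norm topology. We assume no compatibility of this kind. Their assumption cannot simply be replaced by uniform rigidity, because $BS(2,3)$ belongs to their class.

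The use of heights to choose a place for ping-pong is taken from Breuillard \cite{Bre}, and ping-pong with bounded overlaps appears in the work of Becker and Breuillard \cite{BB}. We treat only the topological part of \cite{AGG}. For progress on its measurable part see \cite{AKP,CF}.

\subsubsection*{Organization of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:plump} contain the general tools. The equivalence in Theorem~\ref{thm:general} is proved in Section~\ref{sec:wn}. Sections~\ref{sec:ah} and~\ref{sec:linear} treat the two cases of Theorem~\ref{thm:main}. Section~\ref{sec:lc} completes the proof of Theorem~\ref{thm:general}, and Section~\ref{sec:weak} proves Theorem~\ref{thm:weak}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Flows and invariant topologies}
A topology on $\Gamma$ is \emph{invariant} if all left and right translations are homeomorphisms. No separation axiom is assumed. A \emph{neighborhood} in a group always means a neighborhood of $e$.

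A flow $(X,\Gamma)$ defines two invariant topologies. The \emph{uniform topology} is the group topology pulled back from $\Homeo(X)$. It is non-discrete exactly when the flow is uniformly rigid. The coarser \emph{weak topology} is generated by the functions
\[
g\longmapsto\int f(g^{-1}x)\,d\mu(x),\qquad f\in C(X),\ \mu\in\Prob(X).
\]
It is non-discrete exactly when the flow is affinely rigid.

\begin{lem}\label{lem:infinite}
If $\Gamma$ has no nontrivial finite normal subgroup, then all neighborhoods in a non-discrete invariant topology are infinite.
\end{lem}
\begin{proof}
Otherwise there is a smallest open neighborhood $U$, and it is finite. Then $U\subset s^{-1}U$ for $s\in U$, and $U\subset gUg^{-1}$ for $g\in\Gamma$. So $U$ is a finite normal subgroup, and $U=\{e\}$.
\end{proof}

\begin{example}\label{ex:pointwise}
Let $\Gamma$ be infinite, finitely generated and residually finite, with a left invariant word metric $d$. Choose finite index normal subgroups $\Gamma=\Gamma_0>\Gamma_1>\cdots$ such that nontrivial elements of $\Gamma_{n-1}$ have length at least $n$. Let $X\subset[0,1]^\Gamma$ be the closure of the orbits of the functions $x_n(g)=\min\{1,d(g,\Gamma_n)/n\}$. Since $x_n$ is $1/n$-Lipschitz, every point of $X$ is constant or a translate of some $x_n$. So any sequence $\gamma_n\in\Gamma_n\setminus\{e\}$ shows that $X$ is pointwise rigid. It is not uniformly rigid, because $x_n(g)-x_n(e)=1$ for all $g\in\Gamma_{n-1}\setminus\Gamma_n$.
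\end{example}

\subsection{Crossed products}
We write $\lambda_g$ for the canonical unitaries, $\tau_0$ for the canonical trace of $C^*_r(\Gamma)$, and $C_\Gamma(t)$ for the centralizer of $t$. For a finitely supported probability measure $\nu$ on $\Gamma$ put
\[
\nu*a=\sum_s\nu(s)\lambda_sa\lambda_s^*,\qquad a\in C(X)\rtimes_r\Gamma .
\]
All measures on $\Gamma$ will be of this kind. By \cite[Lemma~2.1]{AK},
\begin{equation}\label{eq:AK}
\|\nu*(f\lambda_t)\|\le\|f\|\,\|\nu*\lambda_t\|,\qquad f\in C(X),\ t\in\Gamma .
\end{equation}
A $C^*$-simple group has no nontrivial amenable normal subgroup, and its normal subgroups are $C^*$-simple \cite{BKKO}.

\subsection{Non-reflecting flows}
The next lemma will be used in Sections~\ref{sec:wn} and~\ref{sec:weak}.

\begin{lem}\label{lem:fixed}
Let $\infty\in X$ be a fixed point, and let $J=C_0(X\setminus\{\infty\})\rtimes_r\Gamma$. Suppose that a $C^*$-subalgebra $\mathcal D\subset J$ satisfies $\lambda_g\mathcal D=\mathcal D$ for all $g$, and $\E(\mathcal D)\not\subset\mathcal D$. Then the flow is not almost reflecting.
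\end{lem}
\begin{proof}
Evaluation at $\infty$ induces a $*$-homomorphism onto $C^*_r(\Gamma)$ which is the identity on $C^*_r(\Gamma)$ and vanishes on $J$. Hence the $*$-algebra $\cA=C^*_r(\Gamma)+\mathcal D$ is closed, and $\cA\cap J=\mathcal D$. Since $\E(J)\subset J$, we get $\E(\cA)\not\subset\cA$.
\end{proof}

\begin{remark}\label{rem:almost}
As in Suzuki's example \cite{Suz20}, non-exactness separates reflecting from almost reflecting. Let $\Lambda$ be finitely generated and non-exact. By \cite{RW} some $a\in\ell^\infty(\Lambda)\rtimes_r\Lambda$ has all its Fourier coefficients in $c_0(\Lambda)$ but is not in $c_0(\Lambda)\rtimes_r\Lambda$. Let $\Gamma=\Lambda*\Z$ act on $X=\beta\Lambda$ through $\Lambda$. This flow is non-faithful, so Theorem~\ref{thm:main} applies to it. Let $\cA$ be the preimage of $C^*_r(\Gamma)$ under restriction to $\beta\Lambda\setminus\Lambda$. Then $a\in\cA$ and $\cA\cap C(X)=c_0(\Lambda)+\C$, but $a\notin(c_0(\Lambda)+\C)\rtimes_r\Gamma$. So the flow is not reflecting.
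\end{remark}

\section{Plump sets}\label{sec:plump}

\begin{definition}
A set $U\subset\Gamma$ \emph{averages} a set $\Sigma\subset\Gamma$ if for every finite $F\subset\Sigma$ and every $\epsilon>0$ there is a measure $\nu$ supported in $U$ with $\|\nu*\lambda_t\|<\epsilon$ for all $t\in F$. As in \cite{AGG}, $U$ is \emph{plump} if it averages $\Gamma\setminus\{e\}$. Given an invariant topology, $\Sigma$ is \emph{negligible} if every neighborhood averages it.
\end{definition}

By the theorem of Haagerup and Kennedy \cite{Haa,Ken}, a group is $C^*$-simple if and only if it is plump in itself.

\begin{prop}\label{prop:criterion}
Suppose that all neighborhoods in the weak topology of $(X,\Gamma)$ are plump. Then for every $a\in C(X)\rtimes_r\Gamma$, the element $\E(a)$ lies in the norm closed convex hull of $\{\lambda_sa\lambda_s^*:s\in\Gamma\}$. In particular the flow is almost reflecting.
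\end{prop}
\begin{proof}
Put $f=\E(a)$, and fix a functional $\varphi$ of norm one and $\epsilon>0$. The set $U=\{s:|\varphi(\lambda_sf\lambda_s^*-f)|<\epsilon\}$ is a weak neighborhood. Choose a finite sum $b=\sum_{t\ne e}f_t\lambda_t$ with $\|a-f-b\|<\epsilon$. By \eqref{eq:AK} there is $\nu$ supported in $U$ with $\|\nu*b\|<\epsilon$. Then $|\varphi(\nu*a-f)|<3\epsilon$. So no functional separates $f$ from the convex hull.
\end{proof}

The hypothesis holds, in particular, when all uniform neighborhoods are plump. We verify it by means of three lemmas.

\begin{lem}\label{lem:union}
A finite union of conjugation invariant negligible sets is negligible.
\end{lem}
\begin{proof}
It suffices to treat two such sets. Let $F_1,F_2$ be finite subsets of them, and let $U$ be an open neighborhood. Choose $\nu_1$ on $U$ with $\|\nu_1*\lambda_t\|<\epsilon$ for $t\in F_1$. Then choose $\nu_2$ on the neighborhood $\bigcap_{s\in\supp\nu_1}Us^{-1}$ with $\|\nu_2*\lambda_{sts^{-1}}\|<\epsilon$ for $s\in\supp\nu_1$ and $t\in F_2$. The convolution $\nu_2*\nu_1$ is supported in $U$ and works for $F_1\cup F_2$.
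\end{proof}

\begin{lem}\label{lem:schwarz}
Let $\Lambda\le\Gamma$, let $W\subset\Gamma$ average $\Lambda\setminus\{e\}$, and let $F\subset\Gamma$ be finite. Suppose that
\[
s_1,\dots,s_n\in\Lambda\cap\bigcap_{t\in F}t\Lambda t^{-1},\qquad s_i^{-1}s_j\notin C_\Gamma(t)\quad(i\ne j,\ t\in F).
\]
Then some $\nu$ supported in $\bigcup_jWs_j$ satisfies $\|\nu*\lambda_t\|^2\le2/n$ for all $t\in F$.
\end{lem}
\begin{proof}
For $t\in F$ put $t_j=s_jts_j^{-1}$ and $x_t=\frac1n\sum_j\lambda_{t_j}$. If $i\ne j$, then
\[
t_i^{-1}t_j=s_i\,(t^{-1}s_i^{-1}s_jt)\,s_j^{-1}\in\Lambda\setminus\{e\}.
\]
Choose $\nu'$ on $W$ with $\|\nu'*\lambda_g\|<1/n$ for all these elements $g$. The Schwarz inequality for unital completely positive maps gives $\|\nu'*x_t\|^2\le\|\nu'*(x_t^*x_t)\|\le2/n$. Take $\nu=\nu'*\frac1n\sum_j\delta_{s_j}$.
\end{proof}

The third lemma is the estimate of Powers \cite{Pow}, with overlaps allowed.

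\begin{lem}\label{lem:powers}
Let a subgroup $\Delta\le\Gamma$ act on a nonempty set $\Omega$, and let $g_1,\dots,g_n\in\Delta$. Let $D_1,\dots,D_n\subset\Omega$ cover each point at most $m$ times. If $g_j(\Omega\setminus D_j)\subset D_j$ for all but at most $m$ indices $j$, then $\|\frac1n\sum_j\lambda_{g_j}\|\le3\sqrt{m/n}$.
\end{lem}
\begin{proof}
We may assume $m\le n$ and compute the norm on $\ell^2(\Delta)$. Pulling back $D_j$ by an orbit map gives projections $P_j$ with $\sum P_j\le m$. For a non-exceptional $j$ we have $(1-P_j)\lambda_{g_j}(1-P_j)=0$, so $|\langle\lambda_{g_j}\xi,\eta\rangle|\le\|P_j\xi\|+\|P_j\eta\|$ for unit vectors $\xi,\eta$. By Cauchy--Schwarz, the sum over all $j$ is at most $2\sqrt{mn}+m$.
\end{proof}

\section{Weakly normal subgroups}\label{sec:wn}

\begin{prop}\label{prop:necessary}
If $\Lambda\le\Gamma$ is weakly normal and not $C^*$-simple, then the one-point compactification $X=\Gamma/\Lambda\cup\{\infty\}$ is uniformly rigid and not almost reflecting.
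\end{prop}
\begin{proof}
Every finite subset of $\Gamma/\Lambda$ is fixed pointwise by a nontrivial element, which then preserves its complement. This gives uniform rigidity.

Let $p\in C(X)$ be the indicator function of the point $\Lambda$. The corner of the crossed product cut by $p$ is $pC^*_r(\Lambda)$. It is isomorphic to $C^*_r(\Lambda)$, since $\E(px)=\tau_0(x)p$. Let $I$ be a nonzero proper closed ideal of $C^*_r(\Lambda)$, and let $\mathcal D$ be the closed ideal of the crossed product generated by $pI$. Then $p\mathcal Dp=pI$, so $p\notin\mathcal D$. For a nonzero positive $x\in I$ it follows that $\E(px)\notin\mathcal D$. Apply Lemma~\ref{lem:fixed}.
\end{proof}

\begin{prop}\label{prop:wn}
Suppose that all weakly normal subgroups of $\Gamma$ are $C^*$-simple. Then each of them is plump and has trivial centralizer.
\end{prop}
\begin{proof}
Let $\Lambda$ be weakly normal. Finite intersections of its conjugates are weakly normal, hence nontrivial and $C^*$-simple, hence infinite. Therefore finite index subgroups of $\Lambda$ are weakly normal, and so are all subgroups containing one of them. For $t\ne e$ the group $C_\Gamma(t)$ has nontrivial center, so it is not weakly normal. Thus it meets every weakly normal subgroup in a subgroup of infinite index. In particular $\Lambda$ has trivial centralizer.

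Given a finite $F\subset\Gamma\setminus\{e\}$, apply this to $\Lambda'=\Lambda\cap\bigcap_{t\in F}t\Lambda t^{-1}$. By B.~H.~Neumann's lemma, $\Lambda'$ is not covered by finitely many cosets of subgroups of infinite index. So for every $n$ we can choose, one after another, $s_1,\dots,s_n\in\Lambda'$ as in Lemma~\ref{lem:schwarz}. That lemma, with $W=\Lambda$, shows that $\Lambda$ is plump.
\end{proof}

\begin{proof}[Proof of the equivalence in Theorem~\ref{thm:general}]
Proposition~\ref{prop:necessary} gives (2)$\Rightarrow$(1). Assume (1), and let $X$ be zero-dimensional and uniformly rigid. The subgroups preserving each member of a finite clopen partition form a base of uniform neighborhoods. An open subgroup in a non-discrete group topology is weakly normal. So Propositions~\ref{prop:wn} and~\ref{prop:criterion} give (2).
\end{proof}

\section{Acylindrically hyperbolic groups}\label{sec:ah}
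An isometric action on a geodesic hyperbolic space $S$ is \emph{acylindrical} if for every $L$ there are $R,N$ such that, whenever $d(x,y)\ge R$, at most $N$ elements move both $x$ and $y$ by at most $L$. A group acting acylindrically has bounded orbits, or is virtually cyclic, or contains two loxodromic elements without a common endpoint \cite[Theorem~1.1]{Osin}. It is \emph{acylindrically hyperbolic} if it has an acylindrical action of the third kind. If in addition it has no nontrivial finite normal subgroup, it is $C^*$-simple \cite{DGO}.

Fix such an action of $\Gamma$ and a point $o\in S$. Write $|x|=d(o,x)$, and $(x\cdot y)$ for the Gromov product at $o$. For some $\delta\ge0$ we have $(x\cdot z)\ge\min\{(x\cdot y),(y\cdot z)\}-\delta$. Moreover,
\begin{equation}\label{eq:gromov}
|(gx\cdot gy)-(x\cdot y)|\le|go|,\qquad (gx\cdot go)+(x\cdot g^{-1}o)=|go| .
\end{equation}

\begin{lem}\label{lem:stab}
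Let $(x_i)$ be a family in $S$ with $|x_i|\to\infty$ along an ultrafilter $p$. Then $H=\{g\in\Gamma:\lim_p(gx_i\cdot x_i)=\infty\}$ is an amenable subgroup.
\end{lem}
\begin{proof}
It is a subgroup by \eqref{eq:gromov} and hyperbolicity. For $g\in H$ the same facts give
\[
\lim_p(x_i\cdot g^no)+\lim_p(x_i\cdot g^{-n}o)\ge|g^no|-\delta .
\]
If $g$ is loxodromic, letting $n\to\infty$ shows that $x_i$ converges along $p$ to an endpoint of $g$. So all loxodromic elements of $H$ share an endpoint, and $H$ is virtually cyclic or has bounded orbits.

In the latter case, say $|go|\le L$ for $g\in H$. Take $R,N$ corresponding to $3L+4\delta$. Given a finite $F\subset H$, choose $i$ with $|x_i|\ge R$ and $(gx_i\cdot x_i)\ge R$ for all $g\in F$. Let $y$ be the point of a geodesic $[o,x_i]$ with $|y|=R$. Then $(y\cdot gy)\ge R-L-2\delta$, so $d(y,gy)\le3L+4\delta$ for $g\in F$. Thus $|F|\le N$, and $H$ is finite.
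\end{proof}

\begin{theorem}\label{thm:ah}
Let $\Gamma$ be acylindrically hyperbolic, with no nontrivial finite normal subgroup. In every non-discrete invariant topology on $\Gamma$, all neighborhoods are plump.
\end{theorem}
\begin{proof}
For every neighborhood $U$ the set $Uo$ is unbounded. Otherwise, by acylindricity, the neighborhood $U\cap gUg^{-1}$ would be finite when $|go|$ is large, contrary to Lemma~\ref{lem:infinite}. So there is an ultrafilter $p$ on $\Gamma$ which contains all neighborhoods and along which $|\gamma o|\to\infty$. Let $H^\pm$ be the amenable subgroups that Lemma~\ref{lem:stab} attaches to the families $(\gamma^{\pm1}o)_{\gamma\in\Gamma}$.

Fix a neighborhood $U$, a finite $F\subset\Gamma\setminus\{e\}$ and $n\ge2$. We first find $q_1,\dots,q_n$ with
\begin{equation}\label{eq:position}
q_i^{-1}q_j\notin H^+\quad(i\ne j),\qquad q_j^{-1}tq_j\notin H^-\quad(t\in F).
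\end{equation}
Take distinct $b_1,\dots,b_n\in\Gamma$, and let $F'$ consist of the elements $b_i^{-1}b_j$ ($i\ne j$) and $b_j^{-1}tb_j$ ($t\in F$). By $C^*$-simplicity there is $\nu$ with $\|\nu*\lambda_g\|<1/(2|F'|)$ for $g\in F'$. The indicator functions of $H^\pm$ define states on $C^*_r(\Gamma)$, so $\nu\{s:sgs^{-1}\in H^\pm\}<1/(2|F'|)$. Hence $sF's^{-1}$ misses $H^+\cup H^-$ for some $s$, and $q_j=b_js^{-1}$ will do.

By \eqref{eq:position} and \eqref{eq:gromov} there is $M$ such that $p$-almost every $\gamma$ satisfies
\begin{equation}\label{eq:M}
(q_i\gamma o\cdot q_j\gamma o)\le M\quad(i\ne j),\qquad(tq_j\gamma^{-1}o\cdot q_j\gamma^{-1}o)\le M\quad(t\in F).
\end{equation}
Let $c$ bound all $|q_jo|$ and all $|to|$, $t\in F$. Choose $\gamma$ satisfying \eqref{eq:M}, with $|\gamma o|>2M+2\delta+3c$, and such that all $s_j=q_j\gamma q_j^{-1}$ lie in $U$. The sets
\[
D_j=\{z\in S:(z\cdot q_j\gamma o)>M+\delta\}
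\]
are pairwise disjoint. For $z\notin D_j$, \eqref{eq:gromov} gives
\[
(s_j^{-1}z\cdot q_j\gamma^{-1}o)\ge|\gamma o|-(q_j^{-1}z\cdot\gamma o)-c\ge|\gamma o|-M-\delta-2c .
\]
Suppose that $t\in F$ and that both $z$ and $z'=s_jts_j^{-1}z$ lie outside $D_j$. Then the point $s_j^{-1}z'=ts_j^{-1}z$ has Gromov product greater than $M+\delta$ with both $q_j\gamma^{-1}o$ and $tq_j\gamma^{-1}o$. This contradicts \eqref{eq:M}. So Lemma~\ref{lem:powers} gives $\|\frac1n\sum_j\lambda_{s_jts_j^{-1}}\|\le3/\sqrt n$ for all $t\in F$.
\end{proof}

\section{Linear groups}\label{sec:linear}
Let $k$ be an algebraically closed field. A \emph{specialization} of a subring $R\subset k$ is a unital homomorphism $\theta:R\to K$, where $K$ has the characteristic of $k$ and is either $\C$ or a non-archimedean local field. For a finite $A\subset R$ put $\|\theta\|_A=\max_{a\in A}|\theta(a)|$. We use the basic properties of the Weil height, for which see \cite[Chapter~1]{BG}.

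\begin{lem}\label{lem:height}
Let $A\subset k$ be finite and nonempty, and let $\alpha\in k^\times$ not be a root of unity. There is $N\ge1$ with the following property. For every finitely generated subring $R\supset A\cup\{\alpha\}$ and every nonzero $y\in R$, some specialization $\theta$ of $R$ satisfies
\[
\max\{|\theta(y)|,|\theta(\alpha^Ny)|\}>\|\theta\|_A .
\]
\end{lem}
\begin{proof}
In characteristic zero put $k_0=\Q$ and $\xi=2$. In characteristic $p$ the element $\alpha$ is transcendental, and we put $k_0=\mathbb F_p(\alpha)$ and $\xi=\alpha$. Let $\hgt$ be the absolute logarithmic height on $\overline{k_0}$. The products of $\xi$ with roots of unity form an infinite set $\Xi$, on which $\hgt$ is a positive constant.

Let $z=(z_1,\dots,z_u)$ be a transcendence basis of $k_0(A,\alpha)$ over $k_0$, containing $\alpha$ if $\alpha$ is transcendental over $k_0$. Each $a\in A$ is a root of a nonzero polynomial $P_a$ with coefficients in $k_0[z]$. Let $b$ be the product of the leading coefficients of the $P_a$.

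Given $R$ and $y$, consider the finitely generated $k_0$-domain $R'=k_0[R,z,(by)^{-1}]$. By Chevalley's theorem, the values $\theta(z)$ of the $k_0$-homomorphisms $\theta:R'\to\overline{k_0}$ include a nonempty Zariski open subset of $\overline{k_0}^{\,u}$. Since $\Xi^u$ is Zariski dense, we may choose $\theta$ with $\theta(z)\in\Xi^u$. Note that $\theta(by)\ne0$.

Now $\theta(a)$ is a root of the nonzero polynomial $\theta(P_a)$, whose degree and coefficient heights are bounded independently of $R$ and $y$. Hence $\sum_{a\in A}\hgt(\theta(a))\le C$, with $C$ independent of $R$ and $y$. The number $c=\hgt(\theta(\alpha))$ is also independent of them, and it is positive. Indeed, either $\theta(\alpha)\in\Xi$, or $\theta(\alpha)$ is a conjugate of the algebraic number $\alpha$ and Kronecker's theorem applies.

Take $N>C/c$. The image of $\theta$ lies in a global field. If the desired inequality failed at every place of this field, the product formula would give
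\[
Nc=\hgt\bigl([\theta(y):\theta(\alpha^Ny)]\bigr)\le\sum_{a\in A}\hgt(\theta(a))\le C .
\]
So it holds at some place. Pass to the completion, embedded in $\C$ if it is archimedean.
\end{proof}

\begin{prop}\label{prop:simple}
Let $G$ be a connected adjoint simple algebraic group over $k$, and let $\rho:\Lambda\to G(k)$ be a homomorphism with Zariski dense, non-amenable image. Let $F\subset\Lambda\setminus\ker\rho$ be finite and let $\epsilon>0$. There are a finite set $Q\subset\Lambda$ and a nonempty Zariski open set $O\subset G$ such that, whenever $\rho(\gamma)\in O$, some measure $\nu$ on $\{q\gamma q^{-1}:q\in Q\}$ satisfies $\|\nu*\lambda_t\|<\epsilon$ for all $t\in F$.
\end{prop}
\begin{proof}
View $G$ as a Chevalley group over $\Z$, with split torus $T$ and simple roots $\beta_1,\dots,\beta_r$. Let $V_l$ be an irreducible $G$-module whose highest weight $\chi_l$ is a positive multiple of the $l$-th fundamental weight. Fix a basis of weight vectors in which $V_l$ is defined over the prime ring of $k$. The weight $\chi_l$ has multiplicity one, and every other weight has the form $\chi_l-\beta_l-\sum_in_i\beta_i$ with $n_i\ge0$. Since $G(k)$ is simple, no nontrivial element acts on $V_l$ as a scalar. Elements of $\Lambda$ act through $\rho$, which we mostly omit from the notation.

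\smallskip\noindent\emph{Step 1: a matrix coefficient.}
Some $h\in\Lambda$ has an eigenvalue on $V_1$ which is not a root of unity. Otherwise a finitely generated subgroup would have only finitely many eigenvalues, these being roots of unity of bounded degree over a finitely generated field. By Burnside's theorem it would have finite image on each of its composition factors, and so a virtually nilpotent image in $G(k)$. Then $\rho(\Lambda)$ would be amenable.

As $\det h=1$, the ratio $\alpha$ of two of its eigenvalues is not a root of unity. Pairing a corresponding eigenvector and eigencovector gives a matrix coefficient $\psi$ of $V_1$ with
\[
\psi(hgh^{-1})=\alpha\psi(g),\qquad g\in G .
\]
It is nonzero by irreducibility. Put $O=\{\psi\ne0\}$.

\smallskip\noindent\emph{Step 2: general position.}
For $l\le r$, $t\in F$ and nonzero $v\in V_l$, $\phi\in V_l^*$, consider the regular maps
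\[
g\mapsto\phi(g^{-1}v),\qquad g\mapsto tgv\wedge gv .
\]
Neither vanishes identically on $G$. For the first this is irreducibility of $V_l$. If the second vanished, the irreducible variety $Gv$ would lie in a single eigenspace of $t$, and $t$ would be scalar.

The coordinates of all these maps span a space $\mathcal W\subset k[G]$ of finite dimension $m$. Fix $n\ge m$ with $3\sqrt{m/n}<\epsilon$. Choose $q_1,\dots,q_n\in\Lambda$ so that the evaluations at any $m$ of them are linearly independent on $\mathcal W$. This can be done inductively, since at each step we only have to avoid finitely many proper closed subsets of $G$. Each of the maps above then vanishes at fewer than $m$ of the $q_j$.

\smallskip\noindent\emph{Step 3: estimates uniform in the specialization.}
Let $\theta:R\to K$ be a specialization. Through $\theta$, the group $\rho^{-1}(G(R))$ acts on $K^{\dim V_l}$, which we equip with the maximum norm. For quantities $a,a'$ depending on $\theta$ and other variables, write $a\preceq a'$ if there is a finite $A\subset k$, depending only on the data fixed so far, such that $a\le\|\theta\|_A\,a'$ whenever $R\supset A$. This relation is transitive and respects products. Constants from the triangle inequality occur only for $K=\C$, and are absorbed by putting integers into $A$. We always take $A$ large enough that $F$ and the $q_j$ lie in $\rho^{-1}(G(R))$ and that $\psi$ is defined over $R$.

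Let $I\subset\{1,\dots,n\}$ have $m$ elements. By Step 2 and the Nullstellensatz, a power of each product $\phi_av_b$ of coordinates lies in the ideal of $k[\phi,v]$ generated by the polynomials $\phi(q_j^{-1}v)$, $j\in I$. Likewise, for $t\in F$, a power of each $v_b$ lies in the ideal generated by the coordinates of $tq_jv\wedge q_jv$, $j\in I$. Apply $\theta$ to these finitely many identities. We obtain a number $C=C(\theta)$, with $1\le C\preceq1$, such that all $v,\phi$ of norm one over $K$ satisfy
\begin{equation}\label{eq:null}
\max_{j\in I}|\phi(q_j^{-1}v)|\ge1/C,\qquad\max_{j\in I}\|tq_jv\wedge q_jv\|\ge1/C .
\end{equation}

\smallskip\noindent\emph{Step 4: ping-pong.}
Call $s\in\Lambda$ \emph{bad} if the elements $s_j=q_jsq_j^{-1}$ satisfy $\|\frac1n\sum_j\lambda_{s_jts_j^{-1}}\|\ge\epsilon$ for some $t\in F$. We claim that
\begin{equation}\label{eq:bad}
|\theta(\psi(s))|\preceq1\qquad\text{for all bad }s\in\rho^{-1}(G(R)).
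\end{equation}
Fix such an $s$ and a corresponding $t$. By the Cartan decomposition (see \cite{BT} for the non-archimedean case), the image of $s^{-1}$ in $G(K)$ is $\kappa a\kappa'$, where $a\in T(K)$ and $|\beta_l(a)|\ge1$ for all $l$. Here $\kappa,\kappa'$ lie in $G(\mathcal O_K)$, or in a fixed compact group if $K=\C$. In both cases they and their inverses have norm $\preceq1$ on each $V_l$.

Fix $l$ and put $\eta=|\beta_l(a)|^{-1}\le1$. By the description of the weights, $s^{-1}$ acts on $K^{\dim V_l}$ as a scalar multiple of
\[
w\longmapsto\phi(w)v+Bw,\qquad\text{where }\|v\|=\|\phi\|=1,\quad\|B\|\preceq\eta .
\]
In the projective space put $D_j=\{[w]:|\phi(q_j^{-1}w)|<\|w\|/C\}$. By \eqref{eq:null}, each point lies in fewer than $m$ of these sets. As $s$ is bad, Lemma~\ref{lem:powers} shows that for more than $m$ indices $j$ there are $[w],[w']\notin D_j$ with $ts_j^{-1}[w]=s_j^{-1}[w']$. By \eqref{eq:null} again, one of these indices has $\|tq_jv\wedge q_jv\|\ge1/C$. Since $[w],[w']\notin D_j$, we can write
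\[
s_j^{-1}[w]=[q_jv+\xi],\qquad s_j^{-1}[w']=[q_jv+\xi'],\qquad\|\xi\|,\|\xi'\|\preceq\eta .
\]
Expanding $t(q_jv+\xi)\wedge(q_jv+\xi')=0$ gives $\|tq_jv\wedge q_jv\|\preceq\eta$. Hence $1\preceq\eta$.

Thus $1\le|\beta_l(a)|\preceq1$ for every $l$. The weights of $V_1$ are integer combinations of the $\beta_l$. So $a^{-1}$, and with it $s$, has norm $\preceq1$ on $V_1$. This proves \eqref{eq:bad}.

\smallskip\noindent\emph{Step 5: conclusion.}
Let $A$ be the finite set implicit in \eqref{eq:bad}, and take $N$ from Lemma~\ref{lem:height}. Put $Q=\{q_j,\,q_jh^N:j\le n\}$. Suppose that $y=\psi(\gamma)\ne0$. Choose a finitely generated ring $R\supset A\cup\{\alpha\}$ with $\rho(\gamma),\rho(h)\in G(R)$, and let $\theta$ be given by the lemma. Since $\psi(h^N\gamma h^{-N})=\alpha^Ny$, \eqref{eq:bad} shows that $\gamma$ and $h^N\gamma h^{-N}$ are not both bad.
\end{proof}

\begin{cor}\label{cor:connected}
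Let $\Lambda$ carry an invariant topology. Let $\rho$ be a homomorphism from $\Lambda$ to a connected linear algebraic group $L$, under which every neighborhood has Zariski dense image. Then there is $\Lambda_0\lhd\Lambda$ such that $\rho(\Lambda_0)$ is amenable and $\Lambda\setminus\Lambda_0$ is negligible.
\end{cor}
\begin{proof}
The group $L$ maps onto a finite product of adjoint simple groups $G_i$, with solvable kernel. Let $\rho_i:\Lambda\to G_i$ be the induced maps. Let $\Lambda_0$ be the intersection of the kernels of those $\rho_i$ whose image is non-amenable. Then $\rho(\Lambda_0)$ is amenable.

For each such $i$, the set $\Lambda\setminus\ker\rho_i$ is negligible. Indeed, given $Q$ and $O$ as in Proposition~\ref{prop:simple} and a neighborhood $U$, the neighborhood $\bigcap_{q\in Q}q^{-1}Uq$ contains some $\gamma$ with $\rho_i(\gamma)\in O$. Now apply Lemma~\ref{lem:union}.
\end{proof}

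\begin{theorem}\label{thm:linear}
Let $\Gamma\le\GL_d(k)$ satisfy condition \textup{(2)} of Theorem~\ref{thm:main}. In every non-discrete invariant topology on $\Gamma$, all neighborhoods are plump.
\end{theorem}
\begin{proof}
By noetherianity, among the Zariski closures of neighborhoods there is a smallest one, $L$. Let $U_0$ be an open neighborhood with closure $L$. Minimality gives $L\subset s^{-1}L$ for $s\in U_0$, and $L\subset gLg^{-1}$ for $g\in\Gamma$. So $L$ is a closed subsemigroup, hence a subgroup, and $\Gamma$ normalizes it. It is infinite by Lemma~\ref{lem:infinite}.

Let $L^\circ$ be its identity component, and give $\Lambda=\Gamma\cap L^\circ$ the induced topology. Every neighborhood in $\Lambda$ is Zariski dense in $L^\circ$. In particular $\Lambda$ is a nontrivial normal subgroup of $\Gamma$. Its amenable radical is normal in $\Gamma$, hence trivial. So $\Lambda\setminus\{e\}$ is negligible by Corollary~\ref{cor:connected}.

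Let $U$ be an open neighborhood in $\Gamma$ and let $F\subset\Gamma\setminus\{e\}$ be finite. No $t\in F$ centralizes $\Lambda$, so its centralizer in $L^\circ$ is a proper closed subgroup. Finitely many cosets of these subgroups cannot cover $U\cap\Lambda$. Hence for every $n$ there are $s_1,\dots,s_n\in U\cap\Lambda$ as in Lemma~\ref{lem:schwarz}. Apply that lemma with $W=\bigcap_jUs_j^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (4)$\Rightarrow$(3) is clear, (3)$\Rightarrow$(1) is Proposition~\ref{prop:necessary}, and (1)$\Rightarrow$(2) follows from Proposition~\ref{prop:wn}. For (2)$\Rightarrow$(4), apply Theorem~\ref{thm:ah} or~\ref{thm:linear} to the weak topology of the flow, and then Proposition~\ref{prop:criterion}. In the acylindrically hyperbolic case this uses only the absence of finite normal subgroups, which proves the last assertion.
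\end{proof}

\section{Dense subgroups of locally compact groups}\label{sec:lc}

\begin{proof}[End of the proof of Theorem~\ref{thm:general}]
We show that all uniform neighborhoods are plump. If the action has a nontrivial kernel, this kernel lies in every neighborhood and is plump by Proposition~\ref{prop:wn}. So assume that $\Gamma$ is a dense, non-discrete subgroup of a locally compact group $G$.

Let $U$ be an open neighborhood in $G$. By the Gleason--Yamabe theorem \cite{Tao}, there are an open subgroup $G'\le G$ and a compact subgroup $K\lhd G'$, contained in $U$, such that $G'/K$ is a connected Lie group. The group $\Lambda=\Gamma\cap G'$ is open in $\Gamma$, so it is weakly normal and $C^*$-simple. Give $\Lambda$ the topology $\mathcal T$ pulled back from $G'/K$, and put $N=\Lambda\cap K$. We claim that $\Lambda\setminus\{e\}$ is negligible for $\mathcal T$.

Let $\rho$ be the complexified adjoint representation of $G'/K$, viewed as a representation of $\Lambda$. The Zariski closure of its image is connected. Every $\mathcal T$-neighborhood has Zariski dense image in it, because an analytic function vanishing on an open subset of $G'/K$ is zero. Let $\Lambda_0$ be given by Corollary~\ref{cor:connected}. The kernel of the adjoint representation is central, so $\Lambda_0/(\Lambda_0\cap N)$ is amenable.

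Next, let $M\lhd\Lambda$ consist of the elements whose centralizer in $N$ has finite index in $N$. The group $N$ is $C^*$-simple. By Neumann's lemma and Lemma~\ref{lem:schwarz}, it averages $\Lambda\setminus M$. Since $N$ lies in every $\mathcal T$-neighborhood, $\Lambda\setminus M$ is negligible. The group $M\cap N$ has finite conjugacy classes and so is amenable. Hence $M\cap\Lambda_0$ is an amenable normal subgroup of $\Lambda$, and is trivial. The claim follows from Lemma~\ref{lem:union}.

Since $K$ is a compact subset of $U$, there is a $\mathcal T$-open neighborhood $W$ with $WW\subset U$. It is also open in $\Gamma$. For $t\ne e$ the subgroup $C_\Gamma(t)$ is closed. It is not open, by Proposition~\ref{prop:wn}, so it is nowhere dense. For any finite $F\subset\Gamma\setminus\{e\}$ we can therefore choose the elements $s_1,\dots,s_n$ of Lemma~\ref{lem:schwarz} in the open set $W\cap\bigcap_{t\in F}t\Lambda t^{-1}$. Thus $U\cap\Gamma$ is plump, and Proposition~\ref{prop:criterion} applies.
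\end{proof}

\begin{example}
Let $\Gamma$ be any countable dense subgroup of $\PSL_2(\R)$, such as $\PSL_2(\Q)$. It satisfies condition (2) of Theorem~\ref{thm:main}, and it is weakly amenable \cite{KL}, so it has (AP). Its action on the projective line $\mathbb P^1$ is uniformly rigid. This flow has no nontrivial proper factor, because $\PSL_2(\R)$ is doubly transitive. Hence no $C^*$-algebra lies strictly between $C^*_r(\Gamma)$ and $C(\mathbb P^1)\rtimes_r\Gamma$. For free $\Gamma$ this is one of the minimal ambient inclusions of \cite{AGG}.
\end{example}

\section{Weakly rigid flows}\label{sec:weak}
Let $\Gamma$ be a non-abelian free group of finite rank, and let $H$ be the subgroup generated by a basis element. We identify $\{0,1\}^\Gamma$ with the space of subsets of $\Gamma$, under left translation. We shall construct a weakly rigid subshift carrying an $H$-invariant measure whose translates converge to a point mass. The intermediate algebra will come from this measure.

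\begin{lem}\label{lem:free}
Let $\Lambda<\Gamma$ be finitely generated of infinite index, let $D\ni e$ be finite, and put $I=\Lambda D$. There is a set $Q\subset\Gamma$, of any prescribed finite size, such that:
\begin{enumerate}
\item the elements $uqu^{-1}$, for $u\in I$ and $q\in Q$, freely generate a subgroup $K$;
\item the multiplication map $K\times I\to\Gamma$ is injective;
\item $K\Lambda$ is a finitely generated subgroup of infinite index.
\end{enumerate}
\end{lem}
\begin{proof}
The limit set of $\Lambda$ is nowhere dense in $\partial\Gamma$, and $\Lambda$ acts properly discontinuously on its complement. By Baire's theorem there are $\xi,\eta\in\partial\Gamma$ with trivial stabilizers, whose $\Gamma$-orbits are distinct and lie in that complement. For a small enough open set $O\ni\xi$, the sets $uO$, $u\in I$, are then pairwise disjoint and miss $I\eta$.

Take high powers of elements with disjoint pairs of fixed points in $O$. This gives a free set $Q'$, with one element more than prescribed, such that every nontrivial element of $\langle Q'\rangle$ maps $\partial\Gamma\setminus O$ into $O$. By ping-pong, a nonempty reduced word in the elements $uqu^{-1}$ maps $I\eta$ into $IO$. This proves (1) and (2) for $Q'$ and the corresponding group $K'$.

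Remove one element of $Q'$ to get $Q$. The group $\Lambda$ normalizes $K$ and $K'$, and $K\Lambda$ is generated by $\Lambda$ and the $uqu^{-1}$ with $u\in D$. Finally, $[K'\Lambda:K\Lambda]=[K':K]=\infty$.
\end{proof}

\subsection{A random subset}
Exhaust $\Gamma$ by finite symmetric sets $e\in D_1\subset D_2\subset\cdots$. Put $\Lambda_0=H$. For $n\ge1$, apply Lemma~\ref{lem:free} with $I_n=\Lambda_{n-1}D_n$ to obtain $Q_n$, $K_n$ and $\Lambda_n=K_n\Lambda_{n-1}$. We choose the size of $Q_n$ so that it can be identified with $\{1,\dots,n2^n\}^n$.

Let $Q_n(j)$ be the set of tuples having $j$ as a coordinate. Any $n$ of the sets $Q_n(j)$ have a common element. On the other hand, a given $q$ lies in $Q_n(j)$ for at most a proportion $2^{-n}$ of the indices $j$.

Choose independent uniform \emph{labels} $j_n(g)\in\{1,\dots,n2^n\}$, for $n\ge1$ and $g\in\Gamma$. For $h\in H$ define random sets $\omega_n^h\subset\Lambda_n$, starting from $\omega_0^h=\{h\}$. Given $\omega_{n-1}^h$, keep in the Cayley tree of $K_n$ only the edges
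\begin{equation}\label{eq:edges}
\{c,\ cuqu^{-1}\},\qquad c\in K_n,\quad u\in\omega_{n-1}^hD_n,\quad q\in Q_n(j_n(cu)).
\end{equation}
Let $C_n^h$ be the component of $e$, and put $\omega_n^h=C_n^h\omega_{n-1}^h$. Finally, let $\omega^h=\bigcup_n\omega_n^h$ and $\omega=\bigcup_h\omega^h$.

Every element of $\Lambda_\infty=\bigcup_n\Lambda_n$ has a unique normal form $\cdots c_2c_1h$, with $h\in H$ and $c_n\in K_n$ almost all trivial. It lies in $\omega$ exactly when $c_n\in C_n^h$ for all $n$.

Let $\mu$ be the law of $\omega$, and let $X$ be the closure of $\bigcup_\gamma\gamma\supp\mu$. Translating the labels by $h'\in H$ replaces $C_n^{h'h}$ by $h'C_n^hh'^{-1}$, and $\omega^{h'h}$ by $h'\omega^h$. So $\mu$ is an $H$-factor of a Bernoulli shift, and is $H$-invariant and mixing. It is not a point mass, since an element of $Q_1$ lies in $\omega$ with probability $1/2$. Hence $\mu$ has no atoms.

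\begin{claim}\label{cl:rigid}
The flow $X$ is weakly rigid.
\end{claim}
\begin{proof}
We show that for all $x\in X$, $g\in\Gamma$ and $n\ge1$ there is $j$ such that
\begin{equation}\label{eq:return}
gw\in x\iff gqw\in x\qquad\text{for all }w\in D_n,\ q\in Q_n(j).
\end{equation}
This property of $x$ is closed and $\Gamma$-invariant, so we may take $x=\omega$.

Since $cuq=(cuqu^{-1})u$, the set $K_nI_n=\Lambda_nD_n$ is invariant under right multiplication by $Q_n^{\pm1}$. So is $\Lambda_\infty D_n$. If $g$ lies outside the latter set, both sides of \eqref{eq:return} are false.

Otherwise $g=\cdots c_{n+2}c_{n+1}c\,u$, with $c_l\in K_l$, $c\in K_n$ and $u\in I_n$. This expression is unique, by Lemma~\ref{lem:free}(2) and the inclusions $K_lI_l\subset I_{l+1}$. As $\Lambda_{n-1}w^{-1}\subset I_n$, it follows that $gw\in\omega$ exactly when, for some $h\in H$,
\[
uw\in\omega_{n-1}^h,\qquad c\in C_n^h,\qquad c_l\in C_l^h\quad(l>n).
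\]
Replacing $g$ by $gq$ only replaces $c$ by $cuqu^{-1}$. If $uw\in\omega_{n-1}^h$ and $q\in Q_n(j_n(cu))$, these two vertices are joined by an edge \eqref{eq:edges}. So $j=j_n(cu)$ satisfies \eqref{eq:return}.

Now let $x_1,\dots,x_n\in X$. Apply \eqref{eq:return} with $g=e$ to each of them, and choose $q$ common to the resulting $n$ sets $Q_n(j)$. Then $q\ne e$, and $q^{-1}x_i$ agrees with $x_i$ on $D_n$ for every $i$.
\end{proof}

\begin{claim}\label{cl:decay}
Let $p(g)$ be the probability that $g\in\omega$. For every $\epsilon>0$, the set $\{p\ge\epsilon\}$ is contained in finitely many cosets $Hg$.
\end{claim}
\begin{proof}
Let $p_n(g)$ be the probability that $g\in\omega_n^e$. Then $p_n=p_{n-1}$ on $\Lambda_{n-1}$. Let $g=cg'$, where $g'\in\Lambda_{n-1}$ and $c\in K_n$ is a reduced word of length $l\ge1$ with letters $(u_iq_iu_i^{-1})^{\pm1}$. If $g\in\omega_n^e$, then $g'\in\omega_{n-1}^e$ and all $l$ edges between $e$ and $c$ are kept. Each of these edges imposes on one label a condition of probability at most $2^{-n}$. By Lemma~\ref{lem:free}(2), the edges governed by a given label share a vertex, so at most two of them lie on this path. Therefore
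\[
p_n(g)\le\min\Bigl\{2^{-nl/2},\ p_{n-1}(g'),\ \min_i\sum_{w\in D_n}p_{n-1}(u_iw)\Bigr\}.
\]
By induction each $p_n$ lies in $c_0(\Gamma)$, and $\|p_n-p_{n-1}\|_\infty\le2^{-n/2}$. So $p_\infty=\lim_np_n$ lies in $c_0(\Gamma)$. If the normal form of $g$ ends in $h$, equivariance gives $p(g)=p_\infty(h^{-1}g)$. Thus $\{p\ge\epsilon\}\subset H\{p_\infty\ge\epsilon\}$.
\end{proof}

\subsection{The intermediate algebra}
\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Claim~\ref{cl:rigid} it remains to show that $X$ is not almost reflecting. We have $\gamma\mu\{x:w\in x\}=p(\gamma^{-1}w)$. So by Claim~\ref{cl:decay},
\begin{equation}\label{eq:escape}
\gamma\mu\longrightarrow\delta_\emptyset\qquad\text{as }\gamma H\to\infty\text{ in }\Gamma/H .
\end{equation}
In particular the fixed point $\emptyset$ belongs to $X$. Put $J=C_0(X\setminus\{\emptyset\})\rtimes_r\Gamma$.

The set $X_{\gamma H}=\{x\in X:x\supset\gamma H\}$ has full measure for $\gamma\mu$. If $\gamma\notin H$, the cosets $H\gamma h$, $h\in H$, are distinct because $H$ is malnormal. Hence $\mu(X_{\gamma H})\le\inf_hp(\gamma h)=0$. So the measures $\gamma\mu$, $\gamma H\in\Gamma/H$, are mutually singular. Their sum $\tilde\mu$ is a $\sigma$-finite, invariant, ergodic measure of full support.

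Let $\pi$ be the natural covariant representation on $\cH=L^2(X,\tilde\mu)$. It is irreducible, by ergodicity. It is induced from the covariant representation of the amenable group $H$ on $L^2(X,\mu)$, so it is a representation of the reduced crossed product. Its restriction to the ideal $J$ is nonzero, hence also irreducible.

The indicator functions of the sets $X_{\gamma H}$ are orthonormal and are permuted by $\Gamma$. So the projection $P$ onto their closed span commutes with every $\pi(\lambda_g)$. For $f\in C(X)$, the operator $\pi(f)$ maps them to orthogonal vectors of norms $(\int|f|^2\,d\gamma\mu)^{1/2}$. By \eqref{eq:escape}, $\pi(f)P$ is compact when $f(\emptyset)=0$. We thus obtain a contraction into the compact operators,
\[
\Theta:J\longrightarrow\mathcal K(P\cH,\cH),\qquad\Theta(a)=\pi(a)P .
\]
By Kaplansky's density theorem, the image of the unit ball of $J$ is weakly dense in the unit ball of $\mathcal K(P\cH,\cH)$. Being convex, it is norm dense there. So $\Theta$ is a quotient map of Banach spaces, and if it were injective it would be isometric.

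But $\Theta$ is not isometric. Let $O$ be a nonempty clopen subset of $X$ which does not contain the point $\emptyset$. By \eqref{eq:escape}, only finitely many of the measures $\gamma\mu$ give $O$ mass greater than $1/2$. They have no atoms, so after shrinking $O$ none does. Then $\|\Theta(1_O)\|^2\le1/2$.

Hence $\pi(b)P=0$ for some nonzero $b\in J$. The $C^*$-algebra
\[
\mathcal D=\{a\in J:\pi(a)P=P\pi(a)=0\}
\]
contains $b^*b$ and satisfies $\lambda_g\mathcal D=\mathcal D$ for all $g$. The continuous function $f=\E(b^*b)$ is nonzero and $\tilde\mu$ has full support, so $\pi(f)P\ne0$. Thus $\E(\mathcal D)\not\subset\mathcal D$, and Lemma~\ref{lem:fixed} finishes the proof.
\end{proof}

\begin{thebibliography}{BKKO17}

\bibitem[Amr21]{A19} T.~Amrutam, \emph{On intermediate subalgebras of $C^*$-simple group actions}, Int. Math. Res. Not. (2021), 16193--16204.

\bibitem[AGG24]{AGG} T.~Amrutam, E.~Glasner and Y.~Glasner, \emph{Crossed products of dynamical systems; rigidity vs.\ strong proximality}, arXiv:2404.09803.

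\bibitem[AK20]{AK} T.~Amrutam and M.~Kalantar, \emph{On simplicity of intermediate $C^*$-algebras}, Ergodic Theory Dynam. Systems \textbf{40} (2020).

\bibitem[AKP26]{AKP} T.~Amrutam, M.~Klisse and M.~Pagliero, \emph{Inner $C^*$-selfless groups}, arXiv:2610.40198.

\bibitem[BFS14]{BFS} U.~Bader, A.~Furman and R.~Sauer, \emph{Weak notions of normality and vanishing up to rank in $L^2$-cohomology}, Int. Math. Res. Not. (2014).

\bibitem[BB25]{BB} O.~Becker and E.~Breuillard, \emph{Uniform spectral gaps, non-abelian Littlewood--Offord and anti-concentration for random walks}, arXiv:2512.15364.

\bibitem[BG06]{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem[Bre08]{Bre} E.~Breuillard, \emph{A strong Tits alternative}, arXiv:0804.1395.

\bibitem[BKKO17]{BKKO} E.~Breuillard, M.~Kalantar, M.~Kennedy and N.~Ozawa, \emph{$C^*$-simplicity and the unique trace property for discrete groups}, Publ. Math. IH\'ES \textbf{126} (2017), 35--71.

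\bibitem[BT72]{BT} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES \textbf{41} (1972).

\bibitem[CF26]{CF} I.~Chifan and Z.~Flood, \emph{Intermediate subalgebras of cross-product von Neumann algebras arising from weakly compact actions}, arXiv:2610.33320.

\bibitem[DGO17]{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017).

\bibitem[GM89]{GM} S.~Glasner and D.~Maon, \emph{Rigidity in topological dynamics}, Ergodic Theory Dynam. Systems \textbf{9} (1989).

\bibitem[Haa16]{Haa} U.~Haagerup, \emph{A new look at $C^*$-simplicity and the unique trace property of a group}, Operator algebras and applications (Abel Symposium 2015), Springer, 2016.

\bibitem[HP11]{HP} P.~de la Harpe and J.-P.~Pr\'eaux, \emph{$C^*$-simple groups: amalgamated free products, HNN extensions, and fundamental groups of $3$-manifolds}, J. Topol. Anal. \textbf{3} (2011).

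\bibitem[Ken20]{Ken} M.~Kennedy, \emph{An intrinsic characterization of $C^*$-simplicity}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020).

\bibitem[KL15]{KL} S.~Knudby and K.~Li, \emph{Approximation properties of simple Lie groups made discrete}, J. Lie Theory \textbf{25} (2015).

\bibitem[LS22]{LS} K.~Li and E.~Scarparo, \emph{$C^*$-irreducibility of commensurated subgroups}, arXiv:2210.00827.

\bibitem[Osi16]{Osin} D.~Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem[Pow75]{Pow} R.~T.~Powers, \emph{Simplicity of the $C^*$-algebra associated with the free group on two generators}, Duke Math. J. \textbf{42} (1975).

\bibitem[RW14]{RW} J.~Roe and R.~Willett, \emph{Ghostbusting and property A}, J. Funct. Anal. \textbf{266} (2014).

\bibitem[Sun19]{Sun} B.~Sun, \emph{A dynamical characterization of acylindrically hyperbolic groups}, Algebr. Geom. Topol. \textbf{19} (2019).

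\bibitem[Suz17]{Suz17} Y.~Suzuki, \emph{Group $C^*$-algebras as decreasing intersection of nuclear $C^*$-algebras}, Amer. J. Math. \textbf{139} (2017).

\bibitem[Suz20]{Suz20} Y.~Suzuki, \emph{Complete descriptions of intermediate operator algebras by intermediate extensions of dynamical systems}, Comm. Math. Phys. \textbf{375} (2020).

\bibitem[Tao14]{Tao} T.~Tao, \emph{Hilbert's fifth problem and related topics}, Graduate Studies in Mathematics 153, Amer. Math. Soc., 2014.

\bibitem[Urs19]{Ursu} D.~Ursu, \emph{Relative $C^*$-simplicity and characterizations for normal subgroups}, arXiv:1910.13495.

\end{thebibliography}
\end{document}
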